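\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\TC}{TC}

\begin{document}

\title{Isolated attractors in manifolds: realization and instability depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a nonempty compact proper subset of a connected smooth manifold $M$ of dimension at least three. We prove that $K$ is an isolated attractor, possibly unstable, with basin $M$ for some smooth flow if and only if $M$ is the interior of a compact manifold and $K$ is an isolated invariant set of some smooth flow. The position of $K$ in $M$ controls the {\sl instability depth} of the attractor. When $K$ is a polyhedron, the least possible depth lies between $g$ and $g+5$, where $g$ is the Schwarz genus of the inclusion of a deleted regular neighbourhood of $K$ in $M-K$. Hence, up to a universal additive constant, the least depth of a globally attracting point is the Lusternik--Schnirelmann category of $M$ and, for closed $M$, that of the diagonal of $M\times M$ is the topological complexity of $M$.
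\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an isolated attractor for a flow on a manifold, with basin of attraction $\A(K)$. We do not assume that $K$ is stable, so an orbit may come very close to $K$ and leave again several times before it finally converges. Two questions arise. Which pairs $(\A(K),K)$ can occur? And once the pair is given, how complicated must the dynamics in $\A(K)-K$ be?

For {\sl stable attractors} the inclusion $K\hookrightarrow\A(K)$ is a shape equivalence, and G\"unther and Segal \cite{GS} characterized the compacta that occur. For unstable ones Athanassopoulos \cite{A1,A2} studied explosions and introduced the {\sl instability depth} as a measure of complexity. The first level of this hierarchy consists of the {\sl attractors with no external explosions}, which were analysed by Mor\'on, S\'anchez-Gabites and Sanjurjo \cite{MSS} and by S\'anchez-Gabites \cite{SG}. They are very rigid: if such an attractor $K$ in an $n$--manifold $M$ is connected and unstable, then $\check H^{n-1}(K;\mathbb Z_2)\neq0$ and $H^1(M;\mathbb Z_2)\ne0$ \cite{SG}. The theory has since been extended to non-saddle sets and, on surfaces, to more general invariant sets \cite{BSS}. We know of no general answer to either question beyond depth one and dimension two. Here we answer the first for smooth flows in all dimensions $n\geq3$, and the second, up to an additive constant, for all polyhedra.

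\subsection{Outline of the paper}
Section 2 defines the depth $\delta(K)$ and bounds it from below by a homotopy invariant $g(M,K)$, the least number of open sets that cover $M-K$ and can be deformed within $M-K$ into a regular neighbourhood of $K$ (Theorem \ref{lower}).

Section 3 contains the two tools used in all our constructions. One turns a vector field which is stopped on a set larger than $K$ into a flow attracted by $K$. The other is a plug that attaches an arc to an attractor and keeps it isolated.

Section 4 solves the realization problem (Theorem \ref{realization}). If $M$ is connected, has dimension at least three and is the interior of a compact manifold, then every nonempty isolated invariant set of a smooth flow on $M$ is an isolated attractor, with basin $M$, of another smooth flow. So no relation at all survives between the shape of an isolated attractor and that of its basin unless the depth is restricted.

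In Section 5 we show that a cohomological obstruction like that of \cite{SG} persists at depth two. This gives the exact least depth in several examples.

Section 6 contains the main quantitative result (Theorem \ref{main}). For a polyhedron $K$, the least depth $\delta(M,K)$ with which $K$ can attract all of $M$ satisfies
\[g(M,K)\leq\delta(M,K)\leq g(M,K)+5 .\]
There is no hypothesis on the fundamental group or on the codimension of $K$, and the constant does not depend on the dimension.

Several ideas are borrowed. Plugs go back to Wilson \cite{W1}, and pushing critical points to infinity along rays is a classical device on open manifolds. The lower bound adapts the Lusternik--Schnirelmann deformation argument, and the sum of two filtrations in Section 6 is the one behind the product inequality for category \cite{CLOT}. The closest relatives of Theorem \ref{main} are the results of Takens \cite{T}, Singhof \cite{Si} and Cornea \cite{C}, which realize category by critical points or balls under connectivity or stability hypotheses, and Farber's work on instabilities of motion planners \cite{F}.

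\subsection{Requirements}

\subsubsection{Flows and attractors}
Phase spaces are smooth manifolds without boundary. We call one {\sl tame} if it is the interior of a compact manifold, whose boundary may be empty. The set $K$ is always compact, nonempty and different from the phase space. We write $x\cdot t$ for the flow and follow \cite{BS,SG}. For $x\in A$ let
\[J^+(x,A)=\bigcap_{O,\,t\geq0}\overline{O\cdot[t,+\infty)},\]
where $O$ runs over the neighbourhoods of $x$ in $A$. This set is closed and invariant. If it is nonempty and has a compact neighbourhood $U$, then $O\cdot[t,+\infty)\subseteq U$ for some $O$ and $t$.

A compact invariant set $K$ is {\sl isolated} if it is the largest invariant set in some compact neighbourhood. It is an {\sl isolated attractor} if, in addition, $\A(K)=\{x:\emptyset\neq\omega(x)\subseteq K\}$ is a neighbourhood of $K$. It is then stable if and only if no orbit outside $K$ tends to $K$ in the past. Every attractor lies in a stable one with the same basin \cite{BS}.

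\subsubsection{Isolating blocks}
An isolated invariant set of a smooth flow has arbitrarily small smooth {\sl isolating blocks} $N$ \cite{CE}. These are compact manifolds whose boundary is the union of two compact manifolds $N^i$ and $N^o$ with a common boundary. The flow enters transversally through $\inte N^i$, leaves transversally through $\inte N^o$, and is externally tangent to $N$ along $N^i\cap N^o$. We denote by $n^+\subseteq\inte N^i$ the compact set of points of $\partial N$ whose forward orbit stays in $N$.

\subsubsection{Polyhedra and genus}
A {\sl polyhedron} $K\subseteq M$ is a finite subcomplex of a smooth triangulation. It has a smooth regular neighbourhood $N$, which deformation retracts onto $K$ and satisfies $N-K\cong\partial N\times[0,1)$ \cite{H}.

The {\sl genus} \cite{Sch} of an inclusion $A\hookrightarrow B$ is the least number of open sets covering $B$ whose inclusions in $B$ are homotopic to maps into $A$. The {\sl sectional category} $\secat(A\hookrightarrow B)$ is the genus minus one. For a point in a connected manifold $M$ it is $\cat M$, and for the diagonal of $M\times M$ it is the normalized topological complexity $\TC(M)$. We let $g(M,K)$ be the genus of $N-K\hookrightarrow M-K$. Adding $\inte N$ to a cover shows that $\secat(K\hookrightarrow M)\leq g(M,K)$.

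\subsubsection{Differential topology}
We use Morse theory, handles, regular neighbourhoods and general position freely \cite{Mi,RS}. We also need the following case of Gromov's local $h$--principle for open invariant relations \cite[Theorem 7.2.1]{EM}.
\begin{quote}
(G) Let $X$ be a nowhere zero vector field on an $n$--manifold $V$, and let $B\subseteq A$ be compact polyhedra of positive codimension in an $(n-1)$--manifold $W$. Let $\Gamma_0$ be a map from a neighbourhood of $A$ to $V$, covered by a fibrewise isomorphism $TW\to TV/\R X$ which near $B$ is induced by $d\Gamma_0$. Then there is an immersion $\Gamma$ of a neighbourhood of $A$, transverse to $X$, which equals $\Gamma_0$ near $B$ and is arbitrarily $C^0$--close to $\Gamma_0$.
\end{quote}

\section{Instability depth. Definition and lower bounds}

In this section the flow need only be continuous.

\begin{definition}
For an isolated attractor $K$ put
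\[E_0=\A(K)-K,\qquad E_{j+1}=\{x\in E_j:J^+(x,E_j)\not\subseteq K\}.\]
The {\sl depth} $\delta(K)$ is the least $d$ such that $E_d=\emptyset$, or $\infty$ if there is none.
\end{definition}

This is, in substance, the finite part of the instability depth of \cite{A2}. The set $E_1$ consists of the external explosion points, $E_2$ of the points that still explode when the flow is restricted to $E_1$, and so on. With our convention $\delta(K)=1$ means that $K$ has no external explosions, and this includes the stable case.

\begin{lemma}\label{closed}
The sets $E_j$ are invariant and closed in $E_0$. If $x\in E_j-E_{j+1}$ and $U$ is a neighbourhood of $K$, then $O\cdot[t,+\infty)\subseteq U$ for some $t$ and some open neighbourhood $O$ of $x$ in $E_j$.
\end{lemma}
\begin{proof}
Invariance follows by induction from $J^+(x\cdot t,E_j)=J^+(x,E_j)$. We may take $U$ compact and isolating, and the last assertion is then the property of $J^+$ recalled above. For $y\in O$ the invariant set $J^+(y,E_j)$ lies in $U$, hence in $K$. So $E_j-E_{j+1}$ is open in $E_j$.
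\end{proof}

\begin{proposition}\label{times}
Let $\delta(K)=d<\infty$. For every compact $C\subseteq\A(K)-K$ and every open neighbourhood $U$ of $K$ there are times $t_1,\dots,t_d$ such that $C\subseteq\bigcup_i U\cdot(-t_i)$.
\end{proposition}
\begin{proof}
The compact set $C\cap E_{d-1}$ misses $E_d=\emptyset$. By Lemma \ref{closed} and compactness it lies in $U\cdot(-t_1)$ for some $t_1$. The compact set $C_1=C-U\cdot(-t_1)$ misses $E_{d-1}$, so for the same reason $C_1\cap E_{d-2}\subseteq U\cdot(-t_2)$ for some $t_2$. After $d$ steps the remainder misses $E_0$ and is empty.
\end{proof}

\begin{theorem}\label{lower}
If a polyhedron $K$ is an isolated attractor whose basin is a tame manifold $M$, then $\secat(K\hookrightarrow M)\leq g(M,K)\leq\delta(K)$.
\end{theorem}
\begin{proof}
Assume $d=\delta(K)$ is finite. There is a deformation retraction $\rho$ of $M-K$ onto a compact set $C$. Apply Proposition \ref{times} with $U$ the interior of a regular neighbourhood. The $d$ open sets $\rho^{-1}(U\cdot(-t_i))$ cover $M-K$. The deformation followed by the flow carries each of them into $U-K$ without touching $K$.
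\end{proof}

In particular any product of $\delta(K)+1$ cohomology classes of $M$ that vanish on $K$ is zero. For depth one, compare the vanishing of cup products in \cite{SG,BSS}.

\section{Attractors obtained by stopping a vector field}

Let $Z\subseteq M$ be compact and let $X$ be a smooth vector field defined at least on $M-Z$. A {\sl $Z$--orbit} is a maximal integral curve of $X$ in $M-Z$. Parametrizations will play no role.

\begin{definition}
$(X,Z)$ is a {\sl stopping pair of order at most $d$} if:
\begin{enumerate}
\item[(S1)] every $Z$--orbit tends to $Z$ in the future;
\item[(S2)] some neighbourhood of $Z$ contains no whole $Z$--orbit;
\item[(S3)] every neighbourhood $U$ of $Z$ contains another one $U'$ such that no $Z$--orbit passes $d+1$ times from $M-U$ to $U'$.
\end{enumerate}
We say that $Z$ is {\sl reducible to $K$} if there is a diffeomorphism $M-Z\to M-K$ which is the identity outside a compact subset of $M$.
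\end{definition}

We shall say that a sequence of $Z$--orbits makes $l$ {\sl approaches} if, for some fixed neighbourhood $U$ of $Z$, its $i$--th member contains points $a_i^1,b_i^1,\dots,a_i^l,b_i^l$ in this order, with $a_i^j\notin U$ and with each sequence $(b_i^j)_i$ converging to a point of $Z$. Condition (S3) says that no sequence makes $d+1$ approaches.

\begin{lemma}\label{stop}
Let $(X,Z)$ be a stopping pair of order at most $d$, with $Z$ reducible to $K$. Then there is a smooth flow on $M$ for which $K$ is an isolated attractor with $\A(K)=M$ and $\delta(K)\leq d$. It is unstable if some $Z$--orbit tends to $Z$ in the past.
\end{lemma}
\begin{proof}
The diffeomorphism matches sequences tending to $Z$ with sequences tending to $K$, so we may assume $Z=K$. Take a partition of unity $(\rho_i)$ on $M-K$ with compact supports. If the numbers $\varepsilon_i>0$ decrease fast enough, $\sum\varepsilon_i\rho_iX$ extends by zero to a complete smooth field on $M$. By (S1) and (S2), $K$ is an isolated attractor with basin $M$. The assertion about instability is clear.

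Let $U$ be a compact isolating neighbourhood and $U'$ an open set as in (S3). We claim that every open neighbourhood $O$ of a point $x\in E_j$ contains a point whose forward orbit enters $U'$ and afterwards passes $j$ times from $M-U$ to $U'$. For $j=0$ take $x$ itself. For $j\geq1$, shrink $O$ so that $O\cdot t_0\subseteq U'$ for some $t_0>0$. The invariant set $J^+(x,E_{j-1})$ is not contained in $K$, so it is not contained in $U$. Hence $y\cdot t\notin U$ for some $y\in O\cap E_{j-1}$ and $t>t_0$. The induction hypothesis, applied to $y\cdot t$ and its neighbourhood $O\cdot t-U$, proves the claim.

If $E_d$ were nonempty it would have a point outside $U$, and the claim would contradict (S3).
\end{proof}

An arc cannot be attached naively to a set that attracts the nearby orbits. Points of the arc close to the junction would send short orbits to the set, against (S2). The following plug avoids this. Let $\Pi=D^{n-1}\times[0,1]$ with last coordinate $t$. Its {\sl base} is $\{t=0\}$ and its {\sl lid} is $\{t=1\}$.

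\begin{lemma}\label{plug}
For $n\geq3$ there are a vector field $Y$ on $\Pi$ and a smooth arc $J\subseteq\Pi$ such that:
\begin{enumerate}
\item $Y=-\partial_t$ near $\partial\Pi$, and $Y$ is gradient-like with two zeros, both in $J$;
\item $J$ starts vertically at an interior point of the base, ends with a radial segment of the lid that reaches its rim, and meets the base and the lateral boundary nowhere else;
\item every broken trajectory of $Y$ meets $J$ in a set with at most two components;
\item there is a compact set $Q$, disjoint from $J$ and from the base, which is met by every trajectory of $Y$ in $\Pi-J$ that tends to $J$ in the past.
\end{enumerate}
\end{lemma}
\begin{proof}
Create a cancelling pair of critical points $q$ and $r$ of the function $t$, of indices $1$ and $2$ \cite{Mi}. Let $Y$ be a descending gradient-like field, equal to $(u,-v)$ in Morse charts $(u,v)$, with a single transverse orbit from $r$ to $q$. The unstable manifold of $q$ has two branches $\gamma$ and $\gamma'$, which reach the base. The two unstable manifolds together meet the base in an arc $\alpha$ whose endpoints are the feet of $\gamma$ and $\gamma'$. Let $\Omega$ be the complement of $\alpha$ in the base. The orbits through $\Omega$ run from lid to base, and their union is a product $\Omega\times[0,1]$.

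In the chart at $q$ let $\gamma=\{u<0,\,v=0\}$. Continue $\overline\gamma$ smoothly by the curve $(\tau,e^{-1/\tau}v_0)$, with $\tau>0$ small, where the direction $v_0$ is not that of the orbit coming from $r$. In the chart at $r$ take a short segment $(\tau u_1,\tau v_1)$ through $r$, where $v_1\neq0$ and neither of $\pm u_1\ne0$ is the direction of the orbit going to $q$. Here we use $n\geq3$. With $q$ and $r$ removed, these curves lie in $\Omega\times[0,1]$. Since $|u||v|$ is a first integral in the charts, they project diffeomorphically onto three disjoint proper rays in $\Omega$. The first ray tends to the foot of $\gamma'$, and the other two tend to distinct interior points of $\alpha$.

Join the free end of the third ray to the rim of the base. The complement of $\alpha$, the rays and this new arc is still connected, even for $n=3$, because we have removed a tree that touches the rim once. In this complement join the free ends of the first two rays. Lift the two new arcs to $\Omega\times[0,1]$ as graphs that continue the given curves smoothly, with height $1$ near the rim. The result is an arc $J$ which runs up $\gamma$, through $q$, through $r$ and out along the lid. It satisfies (1) and (2).

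An orbit through $\Omega$ meets $J$ at most once. Any other broken trajectory meets $J$ only in $\{r\}\cup\overline\gamma$. This gives (3). For (4), let $Q$ consist of a small circle around $r$ in its unstable manifold, together with the closure of the projection to $\Omega$ of $J-(\overline\gamma\cup\{r\})$, raised to a small height. This closure contains the foot of $\gamma'$ and not that of $\gamma$.
\end{proof}

To {\sl insert a plug} in a flow box of $X$ is to identify the box with $\Pi$ so that $X$ is a positive multiple of $-\partial_t$, and to replace $X$ by the same multiple of $Y$. For a {\sl reversed plug} we use $\partial_t$ and $-Y$. A sequence of trajectories of $Y$ has a subsequence converging to a broken one, so by (3) a plug accounts for at most two approaches to $J$.

\begin{example}\label{euclid}
Insert a plug in the radial sink on $\R^n$, $n\geq3$. Let $Z$ consist of $J$ and the radial segment from its foot to the origin. Every $Z$--orbit comes from infinity or meets $Q$, and we obtain a stopping pair of order at most $3$. By Lemma \ref{remove} in the Appendix, $Z$ is reducible to the origin. Thus a point can be an isolated, global and {\sl unstable} attractor in $\R^n$. In the plane this is impossible \cite{MSS,SG}.
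\end{example}

\section{Compact sets which are isolated attractors}

\begin{theorem}\label{realization}
Let $M$ be a connected manifold of dimension $n\geq3$ and let $K\subsetneq M$ be compact and nonempty. The following statements are equivalent:
\begin{enumerate}
\item $K$ is an isolated attractor with basin $M$ for some smooth flow.
\item $M$ is tame and $K$ is an isolated invariant set of some smooth flow.
\item $M$ is tame, and some continuous function on a neighbourhood of $K$ vanishes on $K$ and is smooth without critical points off $K$.
\item $K$ is an isolated unstable attractor of finite depth with basin $M$ for some smooth flow.
\end{enumerate}
\end{theorem}

Condition (3) on $K$ holds for every polyhedron and for every compact subset of a two-sided hypersurface. The main work is in the following proposition.

\begin{proposition}\label{morse}
Let $M$ and $K$ be as above. Let $f:M\to\R$ be continuous, proper, bounded below and constant on $K$. Suppose that on $M-K$ it is smooth and has finitely many critical points, all nondegenerate. Let $m$ be the number of values that $f$ takes on $K$ and these points. Then $K$ is an isolated attractor with basin $M$ for a smooth flow with $\delta(K)\leq\max(3,m)$. If $M$ is compact, then $\delta(K)\leq\max(3,m-1)$. If $f$ has a critical point outside $K$, the attractor is unstable.
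\end{proposition}
\begin{proof}
Call $K$ and the critical points outside it the {\sl pieces}, let $Z_0$ be their union, and call their $m$ values {\sl special}. Let $X$ be the negative gradient of $f$ on $M-K$ for a metric which is Euclidean in Morse charts. A $Z_0$--orbit tends in the future to a piece, its {\sl end}, and in the past to a piece or to infinity. Since $|Xf|/\|X\|$ is bounded away from zero on compact subsets of $M-Z_0$, we have:
\begin{quote}
$(*)$ For every neighbourhood $U$ of a compact set $Z\supseteq Z_0$ there are a smaller one $U'$ and $\eta>0$ such that $f$ varies by at least $\eta$ along any orbit segment joining $U'$ and $M-U$.
\end{quote}

Let $P$ be a piece at level $c$, let $S=f^{-1}(c-\varepsilon)$ with $\varepsilon$ small, and let $u(P)\subseteq S$ be the set of points that tend to $P$ in the past. Continuity of the flow and $(*)$ give the following facts. The sets $u(P)$, for the pieces at level $c$, are compact and disjoint. The flow identifies the complement of their union with $f^{-1}(c)-Z_0$. A sequence of orbits crossing $S$ comes arbitrarily close to $P$ if and only if the crossing points accumulate on $u(P)$.

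Call an orbit {\sl regular} if all nearby orbits have the same limiting pieces as it does in both directions, counting infinity as a piece. The limiting pieces partition $M-Z_0$ into finitely many locally closed sets, so regular orbits fill an open dense set.

Consider the finitely many pairs $(P,C)$, where $P$ is a piece at level $c$ and $C$ is a component of $\{f<c\}$ that meets $u(P)$. To each pair we assign a regular orbit.
\begin{enumerate}
\item[(i)] If $u(P)\cap C$ has interior in $S$, choose a regular orbit through this interior.
\item[(ii)] Otherwise choose a smooth ray in $f^{-1}(c)-Z_0$ that tends to $P$ and flows into $C$. If $P$ is a saddle, take a straight ray in its Morse chart. If $P=K$, take a shortest geodesic in $S\cap C$ from a nearby point to $u(P)$, and carry it back to level $c$. Then choose a regular orbit crossing the component of $f^{-1}(c)-Z_0$ that contains the ray.
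\end{enumerate}
We can take the rays disjoint and, since $n\geq3$, the orbits distinct and disjoint from the rays. Form a graph whose vertices are the pieces, in which each pair $(P,C)$ gives an edge from $P$ to the end of its orbit.
\medskip

{\it Step 1.} The graph is connected.
\begin{proof}
Let $\chi(x)$ be the component of the graph containing the end of the orbit of $x$, or containing the piece in which $x$ lies. We show that $\chi$ is locally constant, by induction on the special values. Suppose this is known on $\{f<c\}$. Then it holds near every point whose orbit reaches that set. Let $x$ end at, or lie in, a piece $P$ of level $c$. A nearby point either does the same or enters a component $C$ of $\{f<c\}$ that meets $u(P)$. On $C$ the function $\chi$ is constant, and the edge $(P,C)$ shows that its value is $\chi(x)$. This completes the induction. As $M$ is connected, $\chi$ is constant.
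\end{proof}

{\it Step 2.} Construction of a pair $(X',Z)$ with $Z$ reducible to $K$.
\begin{proof}
Choose a spanning tree. Thicken the orbits of its edges to disjoint closed tubes $D^{n-1}\times(a,b)$ made of regular orbits, on which $f$ is the second coordinate, and which miss the rays.

For an edge of type (ii), insert a plug across its tube with the lid at level $c$. Prolong $J$ downwards along the orbit of its foot, all the way to the end. Prolong it at the other side by an arc in level $c$ that avoids the tubes and finishes along the chosen ray. These horizontal arcs can be chosen disjoint, one after another, because disjoint discs and proper rays do not disconnect a manifold of dimension $n-1\geq2$.

For an edge of type (i), take two disjoint thinner tubes inside the given one. Insert a plug in the first and a reversed plug in the second, with both lids at the same level. Prolong the first copy of $J$ down to the end, prolong the second up to $P$, and join them inside the tube by an arc at the level of the lids.

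Let $X'$ be the modified field, and let $Z$ be the union of $Z_0$ and these disjoint smooth arcs. Whenever an arc reaches a critical point, it does so along a straight segment in the Morse chart. A leaf $p\neq K$ of the tree, together with its arc, is therefore a proper smooth ray in the complement of the rest of $Z$. Removing leaves one at a time with Lemma \ref{remove}, we see that $Z$ is reducible to $K$.
\end{proof}

{\it Step 3.} $(X',Z)$ is a stopping pair of the required order.
\begin{proof}
All zeros of the plugs lie in $Z$, so (S1) holds. Each tube is invariant under $X'$.

A $Z$--orbit outside the tubes starts at a special level or at infinity and ends at a lower special level. It therefore crosses one of finitely many fixed nonspecial levels, and these levels, minus the interiors of the tubes, form a compact set disjoint from $Z$. In a tube occupied by a plug, a $Z$--orbit either issues from $J$ and meets $Q$, or crosses a fixed section above the plug, which misses $Z$. Reversed plugs are symmetric. The remaining orbits in a tube of type (i) cross one of two fixed sections, above and below the lids, outside the two thinner tubes. Thus a compact set disjoint from $Z$ meets every $Z$--orbit, which proves (S2).

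A sequence of orbits in a tube makes at most two approaches to the arcs and one to the end. For a sequence outside the tubes, every approach converges to a point at a special level, and by $(*)$ these levels strictly decrease. So there are at most $m$ approaches. If $M$ is compact, $(*)$ also excludes the special value $\max f$.
\end{proof}

Lemma \ref{stop} now applies. If there is a critical point outside $K$ then a plug has been inserted, and some $Z$--orbit issues from its arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
$(1\Rightarrow2)$ The manifold $M$ is the basin of a stable attractor. By \cite{W2} it carries a proper smooth Lyapunov function with no critical points outside that attractor, so it is tame.

$(2\Rightarrow3)$ This is essentially in \cite{WY}. On the interior of a smooth isolating block let $t^i,t^o\in(0,\infty]$ be the times needed to leave it in the past and in the future. They are continuous, and smooth where finite. Let $\lambda=\sum\varepsilon_j\lambda_j$, where $\lambda_j$ is smooth, has negative derivative on $[0,j)$ and vanishes on $[j,\infty]$. If the $\varepsilon_j>0$ decrease fast enough, $\lambda(t^i)-\lambda(t^o)$ is smooth near $K$. It vanishes on $K$, and off $K$ its derivative along the flow is negative.

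$(3\Rightarrow4)$ Extend the germ of the function along $K$ to a function $f$ on $M$ that equals a collar coordinate tending to $+\infty$ near infinity. Perturb $f$ on a compact subset of $M-K$ so that it is Morse there and has at least one critical point. Then apply Proposition \ref{morse}.

$(4\Rightarrow1)$ is trivial.
\end{proof}

When these conditions hold, we denote by $\delta(M,K)$ the least depth of $K$ among all smooth flows for which it is an isolated attractor with basin $M$.

\begin{corollary}\label{dimension}
If $K$ is a polyhedron in a tame connected manifold $M$ of dimension $n\geq3$, then $\delta(M,K)\leq n+1$. If $M$ is compact, then $\delta(M,K)\leq n$.
\end{corollary}
\begin{proof}
A compact core of $M$ is obtained from a regular neighbourhood of $K$ by attaching handles of indices $1,\dots,n$. This gives a function as in Proposition \ref{morse} with $m\leq n+1$.
\end{proof}

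\section{Attractors of depth two}

The number $3$ in Proposition \ref{morse} cannot be lowered.

\begin{theorem}\label{two}
Let $K$ be an isolated unstable attractor of a smooth flow. Suppose $K$ has arbitrarily small neighbourhoods $U$ with $U-K$ connected. If $\delta(K)\leq2$, then $H^1(\A(K)-K;\mathbb Z_2)\neq0$.
\end{theorem}
\begin{proof}
Put $V=\A(K)-K$ and take a smooth isolating block $N\subseteq\A(K)$. Every orbit in $V$ meets $n^+$ exactly once. Let $\Sigma$ be the frontier of $n^+$ in $N^i$. Orbits near a point of $n^+-\Sigma$ stay in $N$, whereas near a point of $\Sigma$ there are orbits that leave $N$ after arbitrarily long times. Hence $E_1=\Sigma\cdot\R$.
\medskip

{\it Step 1.} The flow restricts to a proper embedding $\Sigma\times\R\to V$.
\begin{proof}
It is injective. Suppose $x_i\to x$ in $\Sigma$ and $x_i\cdot t_i\to y\in V$, so $y\in E_1$ by Lemma \ref{closed}. If $t_i\to+\infty$ then $y\in J^+(x,E_1)$, and if $t_i\to-\infty$ then $x\in J^+(y,E_1)$. Both contradict $E_2=\emptyset$.
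\end{proof}

It follows that the local diffeomorphism $\inte N^i\times\R\to V$ is injective on a neighbourhood of $\Sigma\times\R$. It also follows that $n^+$ has a compact manifold neighbourhood $B\subseteq\inte N^i$ with $B\cap E_1=\Sigma$. Let $B_1,\dots,B_s$ be its components.
\medskip

{\it Step 2.} Each $B_j$ contains a point $u_j\notin n^+$.
\begin{proof}
Otherwise $B_j$ is a closed hypersurface contained in $n^+$. The set $B_j\cdot(0,\infty)$ is open, accumulates on $K$, and has frontier $B_j$ in $V$. So it contains $U-K$ whenever $U$ is small and $U-K$ is connected. Then no orbit in $V$ tends to $K$ in the past, and $K$ is stable.
\end{proof}

Since $u_j\notin E_1$, its orbit meets $n^+-\Sigma$ at a point $v_j$ of some component $B_{l(j)}$. The map $l$ has a cycle, and we may assume that it contains $1$. Going once around this cycle, follow the orbit from $u_j$ to $v_j$ and then a path in $B_{l(j)}$ from $v_j$ to $u_{l(j)}$. This defines a loop in $V$.

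Let $\Sigma_1=\Sigma\cap B_1$. Choose an open neighbourhood $W$ of $\Sigma_1\cdot\R$ on which we have coordinates $(x,t)\in B_1\times\R$. Set $\theta(x,t)=1$ if $x\in n^+$ and $\theta(x,t)=0$ otherwise. This function is locally constant on $W-\Sigma_1\cdot\R$. Through the Mayer--Vietoris sequence of the cover $\{W,V-\Sigma_1\cdot\R\}$ it defines a class in $H^1(V;\mathbb Z_2)$, whose value on a loop is the sum of the jumps of $\theta$. Our loop meets $\Sigma_1\cdot\R$ only along its path in $B_1$, which starts in $n^+-\Sigma$ and ends outside $n^+$. The value is therefore $1$.
\end{proof}

\begin{example}\label{exact}
Let $p$ be a point and $n\geq3$. Proposition \ref{morse} and Theorems \ref{lower} and \ref{two} give
\[\delta(\mathbb S^n,p)=3,\qquad\delta(\mathbb{CP}^m,p)=\max(3,m)\quad(m\geq2).\]
They also give $\delta(M,p)=n$ for every closed connected $n$--manifold with $\cat M=n$, such as $\mathbb{RP}^n$ or any aspherical one. The attractor in Example \ref{euclid} has depth exactly $3$.
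\end{example}

\section{Polyhedral attractors of nearly minimal depth}

Proposition \ref{morse} may spend one unit of depth for each index of a Morse function, which can be far more than Theorem \ref{lower} requires. We now close this gap.

\begin{theorem}\label{main}
Let $M$ be a tame connected manifold of dimension $n\geq3$ and let $K\subsetneq M$ be a nonempty polyhedron. Then
\[g(M,K)\leq\delta(M,K)\leq g(M,K)+5 .\]
If $\dim K\leq n/2$, then also
\[\secat(K\hookrightarrow M)\leq\delta(M,K)\leq\secat(K\hookrightarrow M)+6 .\]
\end{theorem}

The plan is to group the handles of a fine triangulation into few levels of blocks, each with a low-dimensional spine that can be deformed towards $K$. We stop the flow on the blocks and join each of them to $K$ along the trace of its deformation.

\begin{proof}
The lower bounds are Theorem \ref{lower}. For $n\leq5$ the upper bounds follow from Corollary \ref{dimension}. Assume $n\geq6$ and put $w=\lceil(n+1)/4\rceil$ and $k=w-1$. Then
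\[2k+4\leq n,\qquad 3w-2<n.\]
Let $N$ be a regular neighbourhood of $K$. It is reducible to $K$. For the first inequality let $U_1,\dots,U_g$ be a cover of $M-K$ as in the definition of $g=g(M,K)$. For the second, let them instead cover $M$ and be deformable into $K$, with $g=\secat(K\hookrightarrow M)+1$. In both cases:
\begin{quote}
$(**)$ Every polyhedron of dimension at most $k$ in $U_j-K$ can be deformed into $N-K$ within $M-K$.
\end{quote}
In the second case this follows by general position, since $k+1+\dim K<n$. We shall construct a stopping pair of order at most $g+5$ whose set is reducible to $N$.
\medskip

{\it Step 1.} There are a gradient-like field $X$ on $M$ and finitely many disjoint smooth isolating blocks which contain all its zeros, each with a {\sl level} in $\{0,\dots,g+3\}$, such that:
\begin{enumerate}
\item[(a)] The only block of level $0$ is a positively invariant regular neighbourhood of $K$, which we call $N$ again.
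\item[(b)] Every forward orbit converges to a zero. The levels of the blocks that an orbit meets strictly decrease, and it never returns to a block it has left. An orbit coming from infinity does not meet $N$.
\item[(c)] Every other block $R$ is a regular neighbourhood of a connected polyhedron of dimension at most $k$ contained in some $U_j$.
\item[(d)] For such a block, one of $R^o$ and $R^i$ is a regular neighbourhood in $\partial R$ of a polyhedron, possibly empty, of dimension less than $n-1-k$.
\end{enumerate}
\begin{proof}
Let $M_0$ be a compact core of $M$ with $N\subseteq\inte M_0$. Triangulate $M$ with $N$ and $M_0$ as subcomplexes, so finely that every closed simplex $\tau\subseteq M_0$ not contained in $N$ lies in some $U_j$. The {\sl colour} of $\tau$ is the least such $j$, its {\sl class} is $\lfloor\dim\tau/w\rfloor\in\{0,1,2,3\}$, and its {\sl level} is the sum of the two. Simplices of $N$ have level $0$. Neither colour nor class increases on passing to a face. Hence the simplices of level at most $\ell$ form a subcomplex $A_\ell$, and two incident simplices with the same positive level have the same colour and the same class.

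Take the handle decomposition associated with the triangulation \cite[Chapter 6]{RS}. It has a handle of index $\dim\tau$ for each $\tau$, and two handles meet only if their simplices are incident. For a subcomplex $A$ of $M_0$ let $h(A)$ be the union of its handles. Let $X$ be a gradient-like field adapted to the smoothed decomposition. It has one hyperbolic zero in each handle of $h(M_0)$, and it carries every $h(A)$ into its own interior. Outside $h(M_0)$ let $X$ run inwards along the collar.

For a small time $\varepsilon>0$, the blocks of level $\ell\geq1$ are the components of the closure of $h(A_\ell)\cdot\varepsilon-h(A_{\ell-1})$, and the block of level $0$ is $h(A_0)\cdot\varepsilon$. We round their corners. Properties (a) and (b) follow. For the last assertion of (b), note that an orbit coming from infinity enters $h(\partial M_0)$ and stays there.

A block $R$ of positive level is, up to a collar, a union of handles with a common colour $j$ and a common class. So it is a regular neighbourhood of the subcomplex of the barycentric subdivision spanned by the corresponding barycentres. This subcomplex lies in $U_j$. Its dimension is at most $w-1=k$, because a flag contains at most $w$ simplices of one class. This proves (c).

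The exit set $R^o$ is a regular neighbourhood of the trace on $\partial R$ of the simplices belonging to $R$. In classes $0$ and $1$ this trace has dimension at most $2w-2<n-1-k$. The entrance set $R^i$ is a regular neighbourhood of the trace of their dual cells. In classes $2$ and $3$ this has dimension at most $n-2w-1<n-1-k$.
\end{proof}

Call a block of positive level {\sl low} if its class is $0$ or $1$, and {\sl high} otherwise. By Lemma \ref{product} we can write it as $R=F\times D^3$ with rounded corners, where $F$ is a regular neighbourhood of a polyhedron $L$ of dimension at most $k$. Fix $p\in\partial D^3$. By (d) and general position we may change the product structure by an isotopy so that $L\times\{p\}$ lies in $\inte R^i$ if $R$ is low, and in $\inte R^o$ if $R$ is high.

Let $E$ be the complement of the interiors of all the blocks. An {\sl $E$--segment} is an orbit segment of $X$ contained in $E$. Since $X$ is gradient-like and has no zeros in $E$, the $E$--segments with endpoints in a given compact set have bounded duration.
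\medskip

{\it Step 2.} For each block $R\neq N$ there are a regular neighbourhood $F_1\subseteq\inte F$ of $L$, a $2$--disc $\Delta$ with disjoint interior subdiscs $\Delta_0$ and $\Delta_1$, and an embedding $\Gamma:F_1\times\Delta\to\inte E$ transverse to $X$, such that:
\begin{enumerate}
\item[(e)] No $E$--segment meets the union of the images of all these embeddings in more than one point.
\item[(f)] Short $E$--segments join $\Gamma(F_1\times\Delta_1)$ to $\partial N$, and join each point $\Gamma(y,x)$ with $x\in\Delta_0$ to $(y,x)\in\partial R$. Here $\Delta_0$ is identified with a disc around $p$ in $\partial D^3$.
\end{enumerate}
\begin{proof}
Identify a neighbourhood of $p$ in $\partial D^3$ with a neighbourhood of $0\in\R^2$, and let $I=[0,1]\times\{0\}\subseteq\R^2$. Near $L\times\{0\}$ define $\Gamma_0$ by pushing $\partial R$ slightly into $E$ along the flow. By (c) and $(**)$, the restriction of $\Gamma_0$ to $L\times\{0\}$ is homotopic, outside $N$, to a map into a thin flow collar of $\partial N$. As $2k+1<n$, the homotopy can be moved off the spines of the other blocks, and then off the blocks themselves. This extends $\Gamma_0$ to a map from a neighbourhood of $L\times I$ in $F\times\R^2$ to $\inte E$. The isomorphism $T(F\times\R^2)\to TM/\R X$ given by $d\Gamma_0$ near $L\times\{0\}$ extends along $I$ by homotopy lifting.

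By (G) we obtain an immersion $\Gamma$ near $L\times I$, transverse to $X$, which agrees with $\Gamma_0$ at the initial end and takes the final end into the collar. Do this for all the blocks. The equation $\Gamma(a)\cdot t=\Gamma(b)$, for distinct points $a,b$ of the disjoint union of the polyhedra $L\times I$, imposes $n$ conditions on at most $2(k+1)+1<n$ parameters. By transversality it has no solutions after a $C^\infty$--small perturbation of the maps $\Gamma$. The perturbation changes the projection of the initial end to $\partial R$ by a small isotopy, which we absorb in the product structure of $R$.

Now (e) holds if $F_1\times\Delta$ is a thin enough neighbourhood of $L\times I$. Otherwise there would be points $a_i\neq b_i$ converging to points $a,b$ of the polyhedra, and bounded times $t_i\to t$, with $\Gamma(a_i)\cdot t_i=\Gamma(b_i)$. Then $a=b$, and $t=0$ because $X$ has no periodic orbits. This is impossible for an immersion transverse to $X$. The same argument shows that $\Gamma$ is injective. Finally, take for $\Delta_0$ and $\Delta_1$ small discs around the endpoints of $I$.
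\end{proof}

We call the images of the maps $\Gamma$ {\sl plates}. The segments in (f) form two {\sl columns} for each plate, and by (e) all columns are disjoint. Identify each column with $F_1\times\Pi$, where $\Pi=D^2\times[0,1]$, so that the lid lies in the plate and the base lies in a block. The field is a positive multiple of $-\partial_t$, except in the columns based on high blocks, where it is a positive multiple of $\partial_t$.

We insert in each column a family of the three-dimensional plugs of Lemma \ref{plug}. Write $F_1=F_0\cup(\partial F_0\times[0,3])$, with collar coordinate $s$, and put $s=0$ on $F_0$. Choose smooth functions as follows:
\begin{itemize}
\item $\lambda(s)\in[0,1]$ equals $1$ for $s\leq1$ and $0$ for $s\geq2$;
\item $\mu(s)\geq0$ is positive exactly for $0<s<5/2$, and is flat at $0$;
\item $\beta\geq0$ has compact support in $\inte\Pi$ and is positive on the support of $Y+\partial_t$.
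\end{itemize}
At $(y,x)\in F_1\times\Pi$ replace $-\partial_t$ by
\[\widetilde Y=-\mu(s)\beta(x)\,\partial_s+\lambda(s)Y(x)-(1-\lambda(s))\,\partial_t .\]
In columns based on high blocks replace $\partial_t$ by $-\widetilde Y$. Since $\widetilde Y=-\partial_t$ near the boundary of the column, this defines a smooth field $X'$ on $M$.

For each $R$, join the two copies of $J$ by an arc in $\Delta$ to obtain a smooth arc $J_R$. Then $F_0\times J_R$ is embedded in $E$ and runs from $\partial R$ to $\partial N$. Put
\[Z=N\cup\bigcup_{R\neq N}\bigl(R\cup(F_0\times J_R)\bigr).\]
By Lemma \ref{remove}, applied in $M-N$, the set $Z$ is reducible to $N$.
\medskip

{\it Step 3.} $(X',Z)$ satisfies (S1) and (S2).
\begin{proof}
Along $\widetilde Y$ the coordinate $s$ does not increase. While $s\leq1$ the coordinate $x$ follows $Y$, and if $y\in F_0$ then $y$ is constant. Suppose a half trajectory never leaves the column. On its limit set $s$ is constant, so $\mu\beta=0$ there. If this constant were positive, the field would equal $-\partial_t$ on a compact invariant set, which is absurd. Thus the half trajectory tends to $F_0\times\{q,r\}\subseteq Z$. Note also that a trajectory of $\widetilde Y$ tending to $F_0\times J$ in the past has $y\in F_0$ throughout.

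By (e), a $Z$--orbit consists of at most one $E$--segment and at most one passage through a column. With (b) this gives (S1).

Suppose (S2) fails, so that a sequence of $Z$--orbits converges uniformly to $Z$. An $E$--segment meets the blocks and the plates in finitely many points. Hence the parts of these orbits outside the columns must shrink to points. If the orbits meet no column, they eventually have both endpoints on the same block or on the same plate, against (b) or (e).

Suppose instead that they meet a column, where after reversing time if necessary the field is $\widetilde Y$. An orbit entering through the lid has come from a block or from infinity, by (e), so its part outside the column is not short. Any other orbit issues from $F_0\times J$, and so meets the compact set $F_0\times Q$, which is disjoint from $Z$. In all cases we have a contradiction.
\end{proof}

{\it Step 4.} No sequence of $Z$--orbits makes more than $g+5$ approaches.
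\begin{proof}
Passing to a subsequence, we may assume that the orbits all meet the same column or all meet none.

There are at most two approaches to points of the sets $F_0\times J_R$ that lie outside the blocks. If no column is met there is at most one, by (e). If a column is met, (e) shows that all such approaches converge to points of that column. Between the first and the last of them we eventually have $s\leq1$, because $s$ is monotone. So $x$ follows $\pm Y$, and Lemma \ref{plug}(3) applies.

It remains to count approaches to blocks. Orbits contained in the column make at most one, to its base. Otherwise we may assume that the parts outside the column converge, on compact sets, to an $E$--segment. Let $\sigma$ be the maximal $E$--segment containing it. Every block approached is met by $\sigma$, including the one at the base of the column. By (b) and the form of the field near that base, each block is approached at most once, and the blocks have different levels. There are $g+4$ levels. If $\sigma$ comes from infinity, it misses level $0$. If not, it starts at a block, and this block is not approached, because an approach must be preceded by a point away from $Z$. So there are at most $g+3$ approaches to blocks.
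\end{proof}

Lemma \ref{stop} completes the proof.
\end{proof}

\begin{corollary}
Let $M$ be a connected manifold.
\begin{enumerate}
\item If $M$ is tame, $\dim M\geq3$ and $p\in M$, then $\cat M\leq\delta(M,p)\leq\cat M+6$.
\item If $M$ is closed, $\dim M\geq2$ and $\Delta_M$ is the diagonal, then
\[\TC(M)\leq\delta(M\times M,\Delta_M)\leq\TC(M)+6.\]
\end{enumerate}
\end{corollary}

There is also an unstable counterpart of the theorem of G\"unther and Segal, in which the homotopy class of the inclusion in the basin is prescribed.

\begin{corollary}
Let $K$ be a nonempty subcomplex of a finite connected complex $B$, and let $s=\secat(K\hookrightarrow B)$. There is a smooth flow on a manifold $M\supseteq B$, which deformation retracts onto $B$, for which $K$ is an isolated attractor with basin $M$ and $s\leq\delta(K)\leq s+6$.
\end{corollary}
\begin{proof}
Let $M$ be an open regular neighbourhood of $B$ in a Euclidean space of large dimension and apply Theorem \ref{main}.
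\end{proof}

\begin{remark}
The equality $\delta(M,K)=g(M,K)$ holds for a point in a closed aspherical manifold, by Example \ref{exact} and Theorem \ref{lower}. For a point in $\mathbb S^n$ we have $g=1$ and $\delta=3$. So the best constant in the first inequality of Theorem \ref{main} lies between $2$ and $5$. We do not determine it, and we do not prove an estimate of this kind for compacta other than polyhedra.
\end{remark}

\section{Appendix}

We prove here two standard facts from differential topology that were used above. The second is a case of Wall's theory of thickenings \cite{Wa}.

\begin{lemma}\label{remove}
Let $F$ be a compact manifold, possibly with boundary or a single point, and let $T$ be the image of a proper smooth embedding of $F\times[0,\infty)$ in a manifold $V$.
\begin{enumerate}
\item There is a diffeomorphism $V-T\to V$ which is the identity outside any prescribed neighbourhood of $T$.
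\item The same holds for $T\cup R$ in place of $T$, if $R\subseteq V$ is a codimension zero copy of $F'\times D^3$ with rounded corners, $F'$ is $F$ with an external collar, and $T$ meets $R$ only in its initial face $F\times\{p\}$, $p\in\partial D^3$, transversally to $\partial R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A tapering tubular neighbourhood of a slight extension of $T$ gives an open embedding $O\times(-1,\infty)\to V$, with $F\subseteq O$, which is proper on $O'\times[-\frac12,\infty)$ for a compact neighbourhood $O'$ of $F$. On the complement of $F\times[0,\infty)$ choose a smooth function $b\geq0$, supported in $O'\times[-\frac12,\infty)$, whose integral over $\{y\}\times(-1,0)$ diverges for every $y\in F$. The map
\[(y,t)\longmapsto\Bigl(y,\ t+\int_{-1}^tb(y,\tau)\,d\tau\Bigr),\]
extended by the identity, is the required diffeomorphism.

(2) The set $R-F\times\{0\}$ is a half-open collar of $\partial R$ in which the radii over points of $F$ are collar lines. We may assume that the radii ending at $F\times\{p\}$ continue smoothly along $T$, and we choose an external collar of $R$ with the same continuation. Stretching the external collar over both collars identifies $V-(T\cup R)$ with the complement of $T\cup(F\times[0,p])$. Now apply (1).
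\end{proof}

\begin{lemma}\label{product}
Let $R$ be a compact $n$--manifold built from handles of index at most $k$, where $n\geq2k+4$. Then $R$ is diffeomorphic to $F\times D^3$ with rounded corners, for some $(n-3)$--manifold $F$ built from handles of index at most $k$.
\end{lemma}
\begin{proof}
We use induction on the number of handles. Those of index $0$ present no problem. Suppose a handle of index $i$, $1\leq i\leq k$, is attached to $R'=F'\times D^3$. By general position the inclusion $\partial F'\times\{0\}\hookrightarrow\partial R'$ is $k$--connected. The attaching sphere is therefore homotopic, and in these dimensions isotopic, to a sphere embedded in $\partial F'$. Its normal bundle in $\partial R'$ splits as $\nu\oplus\R^3$. The Stiefel manifold of $3$--frames in $\R^{n-i}$ is $(n-i-4)$--connected, and $n-i-4\geq i-1$. So the given framing is homotopic to the sum of a framing of $\nu$ and the standard one of $\R^3$. The handle is thus the product with $D^3$ of a handle attached to $F'$.
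\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} K. Athanassopoulos, \emph{Explosions near isolated unstable attractors}, Pacific J. Math. \textbf{210} (2003), 201--214.

\bibitem{A2} K. Athanassopoulos, \emph{Remarks on the region of attraction of an isolated invariant set}, Colloq. Math. \textbf{104} (2006), 157--167.

\bibitem{BSS} H. Barge, J. J. S\'anchez-Gabites and J. M. R. Sanjurjo, \emph{Topology and dynamics of a flow that has a non-saddle set or a $W$-set}, arXiv:2411.03778.

\bibitem{BS} N. P. Bhatia and G. P. Szeg\"o, \emph{Stability theory of dynamical systems}, Springer, 1970.

\bibitem{CE} C. Conley and R. Easton, \emph{Isolated invariant sets and isolating blocks}, Trans. Amer. Math. Soc. \textbf{158} (1971), 35--61.

\bibitem{C} O. Cornea, \emph{Cone-decompositions and degenerate critical points}, Proc. London Math. Soc. \textbf{77} (1998), 437--461.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, \emph{Lusternik--Schnirelmann category}, Amer. Math. Soc., 2003.

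\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Amer. Math. Soc., 2002.

\bibitem{F} M. Farber, \emph{Instabilities of robot motion}, Topology Appl. \textbf{140} (2004), 245--266.

\bibitem{GS} B. G\"unther and J. Segal, \emph{Every attractor of a flow on a manifold has the shape of a finite polyhedron}, Proc. Amer. Math. Soc. \textbf{119} (1993), 321--329.

\bibitem{H} M. W. Hirsch, \emph{Smooth regular neighborhoods}, Ann. of Math. \textbf{76} (1962), 524--530.

\bibitem{Mi} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem{MSS} M. A. Mor\'on, J. J. S\'anchez-Gabites and J. M. R. Sanjurjo, \emph{Topology and dynamics of unstable attractors}, Fund. Math. \textbf{197} (2007), 239--252.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{SG} J. J. S\'anchez-Gabites, \emph{Unstable attractors in manifolds}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3563--3589; arXiv:0805.1609.

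\bibitem{Sch} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. \textbf{55} (1966), 49--140.

\bibitem{Si} W. Singhof, \emph{Minimal coverings of manifolds with balls}, Manuscripta Math. \textbf{29} (1979), 385--415.

\bibitem{T} F. Takens, \emph{The minimal number of critical points of a function on a compact manifold and the Lusternik--Schnirelman category}, Invent. Math. \textbf{6} (1968), 197--244.

\bibitem{Wa} C. T. C. Wall, \emph{Classification problems in differential topology IV. Thickenings}, Topology \textbf{5} (1966), 73--94.

\bibitem{W1} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. \textbf{84} (1966), 529--536.

\bibitem{W2} F. W. Wilson, \emph{Smoothing derivatives of functions and applications}, Trans. Amer. Math. Soc. \textbf{139} (1969), 413--428.

\bibitem{WY} F. W. Wilson and J. A. Yorke, \emph{Lyapunov functions and isolating blocks}, J. Differential Equations \textbf{13} (1973), 106--123.

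\end{thebibliography}
\end{document}
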